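\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assump}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\mkern-1.5mu|\mkern-1.5mu|#1|\mkern-1.5mu|\mkern-1.5mu|}

\title{The time-dependent Kohn--Sham potential\\ of a bound state in the whole space}
\author{Claude}
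\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inverse problem of time-dependent density functional theory in $\R^3$, for an analytic interaction and exponentially decaying densities. For a class of potentials which are analytic in space and only bounded in time, we characterize the densities that can be produced for a short time, and we show that they determine the potential. The characterization does not involve the interaction, so the Kohn--Sham potential exists. The result applies to every bound state of a molecule with softened Coulomb forces whose density satisfies the expected lower bound. We prove this bound for two-electron ground states and for closed-shell atoms with weak repulsion.
\end{abstract}

\section{Introduction}

\subsection{Setting}

We consider $N\ge2$ electrons in $\R^3$, governed by
\begin{equation}\label{eq:S}
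 i\partial_t\Psi=\Bigl(\sum_{j=1}^N\bigl(-\tfrac12\Delta_{x_j}+v(t,x_j)\bigr)+\sum_{j<k}w(x_j-x_k)\Bigr)\Psi,\qquad \Psi(0)=\Psi_\ini,
\end{equation}
where $\Psi_\ini$ is antisymmetric and normalized. We write $x=x_1$, $r=|x|$ and $X=(x_2,\dots,x_N)$, and we regard $\Psi$ as a function of $x$ with values in
\[
 \h=\mathbb C^2\otimes\textstyle\bigwedge^{N-1}L^2(\R^3,\mathbb C^2).
\]
The scalar product of $\h$ is $(\cdot,\cdot)$, antilinear on the left, and its norm is $|\cdot|$. The operators $\nabla$ and $\Delta$ act on $x$. The density, normalized to mass one, and the current are
\[
 \rho=|\Psi|^2,\qquad j=\Im(\Psi,\nabla\Psi).
\]

Time-dependent density functional theory rests on two statements. According to Runge and Gross \cite{RG}, $\rho$ determines $v$ up to a function of time. According to van Leeuwen \cite{vL}, the same $\rho$ is produced by a system with $w=0$ in a suitable potential, called the Kohn--Sham potential. This paper proves both statements, for short times, for densities which decay exponentially, as those of atoms and molecules do.

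\subsection{The density--potential map}

The arguments of \cite{RG,vL} use Taylor series in time. The first was made rigorous in \cite{FLLS} for smooth data and potentials whose difference is analytic in time. The second gives the Taylor coefficients of the potential, but not the convergence of the series. To avoid such expansions, the problem was recast as a nonlinear Schr\"odinger equation \cite{MTWB} or as a fixed point problem \cite{RPvL}. This succeeds on lattices \cite{FT}, but in the continuum the equation loses derivatives.

The first existence theorem in the continuum is due to Lauritsen, Lewin and Oldenburg \cite{LLO1,LLO2}. They work on a torus, allow the Coulomb interaction, and treat positive densities which are analytic in space and $\mathcal C^2$ in time. They then developed a Sobolev theory, also on the torus \cite{LLO3}. A classical analogue is studied in \cite{LB}.

The potential is recovered by inverting $\divg(\rho\nabla\,\cdot\,)$. On a torus, a positive density is bounded below and this operator is uniformly elliptic. For a bound state in $\R^3$ it degenerates exponentially. To our knowledge, no existence theorem covers that case.

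\subsection{Logarithmic variables}

Our approach comes from Ferriere's WKB analysis of the logarithmic Schr\"odinger equation \cite{Fe}. There, vacuum at infinity is allowed by controlling only the gradient of the logarithm of the amplitude. The resulting loss of derivatives is absorbed by a decreasing radius of analyticity, as in \cite{GV}. Accordingly, we set
\[
 \chi=\sqrt{\rho_\ini},\qquad \zeta=\nabla\ln\chi,\qquad \Psi=\chi(x)\,\Phi .
\]
At $t=0$, $\Phi$ is the conditional amplitude of \cite{Hu}. For a bound state one expects $\zeta\approx-\kappa x/r$, which is bounded, and the equations below involve $\chi$ only through $\zeta$.

\begin{rem}
The equation for $\Phi$ contains the term $\zeta\cdot\nabla\Phi$. For constant $\zeta$, this term multiplies the mode $e^{ix\cdot\xi}$ by $e^{-t\zeta\cdot\xi}$. Since $\zeta$ does not tend to zero at infinity, even the linear problem calls for analytic spaces.
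\end{rem}

Two further difficulties arise. Neither $\zeta$ nor $\Phi$ decays, so the $L^2$-based spaces of \cite{Fe} must be replaced. Moreover, our estimate for the weighted elliptic problem loses a factor $r^{1/2}$. We recover this factor from the quadratic structure of the stress tensor.

\subsection{Transformation of the equation}

Set $q=-\frac12(\divg\zeta+\zeta\cdot\zeta)$, and define the multiplication operators on $\h$
\[
 W(x)=\sum_{j\ge2}w(x-x_j),\qquad V=\sum_{j\ge2}v(t,x_j)+\sum_{2\le j<k}w(x_j-x_k).
\]
Then \eqref{eq:S} becomes
\begin{equation}\label{eq:Phi}
 i\partial_t\Phi+\tfrac12(\Delta+\Delta_X)\Phi=\mathcal N(v,\Phi):=-\zeta\cdot\nabla\Phi+(q+v+W+V)\Phi .
\end{equation}
We use the weighted operators
\[
 \Div F=\chi^{-2}\divg(\chi^2F)=\divg F+2\zeta\cdot F,\qquad L=\Div\nabla ,
\]
and the quantities
\[
 m=|\Phi|^2=\rho/\rho_\ini,\qquad J=\Im(\Phi,\nabla\Phi),\qquad S_{ab}=\Re(\partial_a\Phi,\partial_b\Phi).
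\]
The operator $-\frac12\Delta_X+V$ is self-adjoint and independent of $x$, so it does not contribute to their time derivatives. We find $\partial_tm=-\Div J$ and
\[
 \partial_tJ=\tfrac12\nabla\Re(\Phi,L\Phi)-\Re(L\Phi,\nabla\Phi)-m\nabla(v+q)-(\Phi,\nabla W\,\Phi).
\]
Since $\Re(\Phi,L\Phi)=\frac12Lm-|\nabla\Phi|^2$ and $\Div S=\Re(L\Phi,\nabla\Phi)+\frac12\nabla|\nabla\Phi|^2$, the force balance equation of \cite{vL} takes the form
\begin{equation}\label{eq:force}
 \partial_t^2m+\tfrac14L^2m=\Div\bigl(m\nabla(v+q)+\mathcal F(\Phi)\bigr),\qquad
 \mathcal F(\Phi):=\Div S+(\Phi,\nabla W\,\Phi).
\end{equation}

\subsection{Main results}

\subsubsection{Notation and assumptions}

Let $\jb x=\sqrt{1+|x|^2}$. For a Banach space $\mathcal E$ and $s\ge0$, we write $f\in\A^s(\mathcal E)$ if $f:\R^3\to\mathcal E$ extends holomorphically to some strip $\{x+iy:|y|<\delta\}$ on which $\jb x^s\|f(x+iy)\|_{\mathcal E}$ is bounded. We omit $\mathcal E$ when it is finite dimensional. We write $f\in L^\infty_T\A^s$ if $f$ is measurable in $(t,x)$ and the strip and the bound are uniform in $t\in[0,T]$. Our class of potentials is
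\[
 \V_T=\{v\text{ real-valued}:\ v\in L^\infty_T\A^0,\ \nabla v\in L^\infty_T\A^{3/4}\}.
\]
Finally, $\h_1$ is the space of those $\phi\in\h$ for which $\jb X\phi$ and $\nabla_X\phi$ are square integrable, with its natural norm.

\begin{assump}\label{a:w}
The interaction $w$ is real and even, $w\in\A^0$ and $\nabla w\in\A^{5/4}$.
\end{assump}

This includes $w=0$ and the soft Coulomb potentials $(|x|^2+a^2)^{-1/2}$, $a>0$.

\begin{assump}\label{a:in}
The density $\rho_\ini$ is positive and, for some $\kappa>0$,
\[
 \zeta+\kappa\frac{x}{\jb x}\in\A^{3/4},\qquad \Phi_\ini\in\A^0(\h_1),\qquad \nabla\Phi_\ini\in\A^{3/4}(\h).
\]
\end{assump}

Thus $\ln\rho_\ini=-2\kappa r+O(r^{1/4})$ at infinity. The last condition says that the state of the other electrons depends slowly on the position of a distant one.

\subsubsection{Main result on the inverse problem}

Given $U\in\V_T$, consider the density trajectory defined by
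\begin{equation}\label{eq:target}
 \partial_t^2\rho=\divg(\rho_\ini\nabla U),\qquad \rho(0)=\rho_\ini,\qquad \partial_t\rho(0)=-\divg j_\ini .
\end{equation}

\begin{theorem}\label{th:main}
Suppose that Assumptions \ref{a:w} and \ref{a:in} hold, and let $T_0>0$.
\begin{enumerate}
\item For every $v\in\V_{T_0}$, there exist $T\in(0,T_0]$ and $U\in\V_T$ such that the density of the solution to \eqref{eq:S} satisfies \eqref{eq:target} on $[0,T]$.
\item For every $U\in\V_{T_0}$, there exist $T\in(0,T_0]$ and $v\in\V_T$ such that the density of the solution to \eqref{eq:S} is the one given by \eqref{eq:target} on $[0,T]$. Any other potential in $\V_T$ with this property differs from $v$ by a function of time.
\end{enumerate}
\end{theorem}

\begin{rem}
By Lemma \ref{lem:inv}, the first equation in \eqref{eq:target} holds for some $U\in\V_T$ as soon as $\partial_t^2\rho/\rho_\ini\in L^\infty_T\A^{5/4}$ and $\int\partial_t^2\rho\,dx=0$.
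\end{rem}

The interaction does not appear in \eqref{eq:target}. This gives van Leeuwen's theorem, in which we can also include a uniform electric field $e(t)$.

\begin{cor}\label{cor:KS}
Let $(w,\Psi_\ini)$ and $(w',\Psi'_\ini)$ satisfy Assumptions \ref{a:w} and \ref{a:in}, with the same $\rho_\ini$ and the same $\divg j_\ini$. Let $v\in\V_{T_0}$ and $e\in L^\infty((0,T_0),\R^3)$. Then there exist $T>0$ and $v'\in\V_T$, unique up to a function of time, such that the first system in the potential $v+e(t)\cdot x$ and the second in the potential $v'+e(t)\cdot x$ have the same density on $[0,T]$.

If $\divg j_\ini=0$, one can always take $w'=0$ and a Slater determinant for $\Psi'_\ini$.
\end{cor}

\subsubsection{Main result on bound states}

Let $Z>0$ and $\lambda\ge0$. Let $v_0$ and $w_0$ be real, with $w_0$ even and nonnegative, and
\[
 v_0+Z\jb x^{-1}\in\A^2,\qquad w_0-\jb x^{-1}\in\A^2 .
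\]
This covers any molecule with soft Coulomb forces and total nuclear charge $Z$. Let $H_n$ be the $n$-electron Hamiltonian with $v=v_0$ and $w=\lambda w_0$, and let $E_n$ be the bottom of its spectrum. We call a normalized eigenfunction of $H_N$ with eigenvalue $E$ a \emph{bound state} if $E<E_{N-1}$ and $E_{N-1}$ is a discrete eigenvalue of $H_{N-1}$. We then set
\[
 \kappa=\sqrt{2(E_{N-1}-E)},\qquad \beta=\frac{Z-\lambda(N-1)}{\kappa}-1,\qquad \chi_*=\jb x^{\beta}e^{-\kappa\jb x}.
\]

\begin{theorem}\label{th:bound}
Every bound state $\Psi_\ini$ satisfies $\rho_\ini\le C\chi_*^2$. It satisfies Assumption \ref{a:in} provided that
\begin{equation}\label{eq:lower}
 \rho_\ini\ge c\,\chi_*^2\quad\text{for some }c>0 .
\end{equation}
The ground state of $H_N$ is a bound state and satisfies \eqref{eq:lower} in the following cases.
\begin{enumerate}
\item[(a)] $N=2$ and $Z>\lambda$.
\item[(b)] $v_0$ and $w_0$ are radial; $\epsilon<0$ is an eigenvalue of $-\frac12\Delta+v_0$ whose eigenspace is irreducible under rotations; $N$ is twice the number of eigenvalues $\le\epsilon$, counted with multiplicity; and $\lambda$ is small enough.
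\end{enumerate}
\end{theorem}

Eigenfunctions satisfy $\divg j_\ini=0$. Hence, starting from any of these states, the Kohn--Sham potential exists for a short time under any perturbation in $\V_{T_0}$ and any bounded field $e(t)$. Case (a) contains the softened helium atom and hydrogen molecule. Case (b) describes closed-shell atoms.

\begin{rem}
The profile $\chi_*^2$ is the one expected in the physics literature \cite{KD}; see \cite{AHHM,LS} for earlier rigorous bounds and asymptotics. Condition \eqref{eq:lower} replaces the positivity of the density assumed on the torus. It may fail along nodal planes, where already the static Kohn--Sham potential is expected to be anomalous \cite{GGB}. Outside (a) and (b), it remains a hypothesis on the initial density.
\end{rem}

\begin{rem}
Our results are local in time, and uniqueness is proved within $\V_T$. In contrast with \cite{LLO1,LLO2}, we do not treat the Coulomb singularity of $w$.
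\end{rem}

\subsection{Outline}

Section \ref{sec:cauchy} introduces the function spaces and solves \eqref{eq:Phi} for a given potential. In Section \ref{sec:ell} we invert $L$. Theorem \ref{th:main} and the first part of Corollary \ref{cor:KS} are proved in Section \ref{sec:inverse}. Section \ref{sec:data} constructs the Slater determinant and proves Theorem \ref{th:bound}.

\section{Cauchy problem}\label{sec:cauchy}

\subsection{Analytic functions}

We use modulation spaces with exponential weights, as in \cite{WZG}. The Schr\"odinger group is known to act well on modulation spaces \cite{BGOR}. Fix a real even function $\varphi\in\mathcal C_c^\infty((-1,1)^3)$ with $\sum_{k\in\mathbb Z^3}\varphi(\cdot-k)=1$, and let $\square_k=\varphi(D-k)$, $D=-i\nabla$. For $s\ge0$, $\ell\in\mathbb Z$ and $0<\delta\le1$, set
\[
 \|f\|_{L^\infty_s}=\sup_x\jb x^s\|f(x)\|_{\mathcal E},\qquad
 \|f\|_{s,\ell,\delta}=\sum_k\jb k^\ell e^{\delta\jb k}\|\square_kf\|_{L^\infty_s}.
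\]

\begin{lem}\label{lem:tool}
\begin{enumerate}
\item A bound on $f$ in $\A^s$ on the strip of width $\delta'$ controls $\|f\|_{s,\ell,\delta}$ for all $\ell$ and all $\delta<\delta'$. Conversely, $\|f\|_{s,0,\delta}$ controls $f$ in $\A^s$ on the strip of width $\delta$.
\item $\|\nabla f\|_{s,\ell-1,\delta}\le C\|f\|_{s,\ell,\delta}$.
\item For any bounded bilinear or sesquilinear product and $\ell\in\{0,1\}$,
\[
 \|fg\|_{s+s',\ell,\delta}\le C\bigl(\|f\|_{s,\ell,\delta}\|g\|_{s',0,\delta}+\|f\|_{s,0,\delta}\|g\|_{s',\ell,\delta}\bigr).
\]
\end{enumerate}
The constants in parts 2 and 3 do not depend on $\delta$.
\end{lem}

\begin{proof}
If $a\in\mathcal C_c^\infty((-2,2)^3)$, then $a(D-k)$ is the convolution with $e^{ik\cdot x}\check a(x)$. Its norm on $L^\infty_s$ is therefore controlled by finitely many derivatives of $a$, uniformly in $k$. This gives part 2.

For $|y|<\delta'$ we have $\square_kf=e^{y\cdot D}\square_k[f(\cdot+iy)]$. Taking $y=-\delta''k/|k|$ with $\delta<\delta''<\delta'$ gives $\|\square_kf\|_{L^\infty_s}\le Ce^{-\delta''|k|}$. Conversely, $\|(\square_kf)(\cdot+iy)\|_{L^\infty_s}\le Ce^{|y||k|}\|\square_kf\|_{L^\infty_s}$. This gives part 1.

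Finally, $\square_k(\square_pf\,\square_{p'}g)=0$ unless $|k-p-p'|\le C$, with $-p$ in place of $p$ in the sesquilinear case. For the remaining terms $\jb k\le\jb p+\jb{p'}+C$, and part 3 follows by summation.
\end{proof}

States and potentials are measured by
\[
 \tn{\Phi}_{\ell,\delta}=\|\Phi\|_{0,\ell,\delta}+\|\nabla\Phi\|_{3/4,\ell,\delta},\qquad
 [v]_\delta=\|v\|_{0,0,\delta}+\|\nabla v\|_{3/4,0,\delta}.
\]
In $\tn{\Phi}_{\ell,\delta}$, the first norm is taken with values in $\h_1$ and the second with values in $\h$.

By Assumption \ref{a:in}, $\zeta,q\in\A^0$ and $\nabla\zeta,\nabla q\in\A^{3/4}$. By Assumption \ref{a:w} and the inequality $\jb x\le\sqrt2\jb{x-x_j}\jb{x_j}$,
\begin{equation}\label{eq:W}
 W\in\A^0(\mathcal B(\h))\cap\A^0(\mathcal B(\h_1)),\qquad
 \nabla W\in\A^{3/4}(\mathcal B(\h_1,\h))\cap\A^{5/4}(\mathcal B(\h_1,\h_1^*)).
\end{equation}
We fix $\delta_0\in(0,1)$ smaller than the widths of the strips of these functions and of the other data. From now on $\delta\in[\delta_0/4,\delta_0]$, and constants may depend on $\delta_0$ and on the data. We often omit the index $\delta$. Lemma \ref{lem:tool} gives
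\begin{equation}\label{eq:Div}
 \|\Div F\|_{s,\ell-1}\le C\|F\|_{s,\ell},\qquad \ell\in\{0,1\}.
\end{equation}

\begin{lem}\label{lem:NF}
We have
\begin{gather*}
 \tn{\mathcal N(v,\Phi)}_0\le C\tn{\Phi}_1+C[v]\,\tn{\Phi}_0,\\
 \tn{\mathcal N(v,\Phi)-\mathcal N(v',\Phi)}_0\le C[v-v']\,\tn{\Phi}_0,\\
 \|\mathcal F(\Phi)-\mathcal F(\Phi')\|_{5/4,0}\le C\bigl(\tn{\Phi+\Phi'}_1\tn{\Phi-\Phi'}_0+\tn{\Phi+\Phi'}_0\tn{\Phi-\Phi'}_1\bigr).
\end{gather*}
\end{lem}

\begin{proof}
The operator $\sum_{j\ge2}v(x_j)$ does not depend on $x$, and its norm on $\h$ and on $\h_1$ is at most $C[v]$. The remaining part of $V$ is also bounded on both spaces. In each term of $\nabla\mathcal N$, either $\Phi$ is differentiated, or the coefficient is one of $\nabla q$, $\nabla v$, $\nabla W$. In both cases one factor decays like $\jb x^{-3/4}$. The first two bounds follow from Lemma \ref{lem:tool} and \eqref{eq:W}.

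The map $\mathcal F$ is quadratic. The tensor $S$ contains two factors $\nabla\Phi$, so
\[
 \|\Div S\|_{3/2,0}\le C\|S\|_{3/2,1}\le C\tn{\Phi}_0\tn{\Phi}_1 .
\]
By \eqref{eq:W}, $\|(\Phi,\nabla W\,\Phi)\|_{5/4,0}\le C\tn{\Phi}_0^2$. The same estimates hold for the associated symmetric bilinear map, which proves the last bound.
\end{proof}

\subsection{The linear problem}

For $M\ge2$ and $T\le\delta_0/(2M)$, let $\delta(t)=\delta_0-Mt$. Let $\mathcal X$ be the Banach space of measurable functions with finite norm
\[
 \|\Phi\|_{\mathcal X}=\operatorname*{ess\,sup}_{[0,T]}\tn{\Phi(t)}_{0,\delta(t)}+M\int_0^T\tn{\Phi(t)}_{1,\delta(t)}\,dt .
\]
Let $\mathcal D(g)$ be the solution of $i\partial_t\Phi+\frac12(\Delta+\Delta_X)\Phi=g$, $\Phi(0)=\Phi_\ini$, given by Duhamel's formula. Time integrals are taken in $\h_1$, for each fixed $x$.

\begin{lem}\label{lem:duh}
With $C_0$ independent of $M$ and $T$,
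\[
 \|\mathcal D(g)\|_{\mathcal X}\le C_0\Bigl(\tn{\Phi_\ini}_{0,\delta_0}+\int_0^T\tn{g(t)}_{0,\delta(t)}\,dt\Bigr).
\]
The same bound holds for $\mathcal D(g)-\mathcal D(g')$, with $g-g'$ in place of $g$ and without the initial term.
\end{lem}

\begin{proof}
For $0\le t\le1$, $e^{it\Delta_X/2}$ is uniformly bounded on $\h$ and on $\h_1$. On the range of $\square_k$, $e^{it\Delta/2}$ is the convolution with a kernel of modulus $|K_t(x-tk)|$, where $K_t$ is bounded in the Schwartz class. Its norm on $L^\infty_s$ for $s\le1$ is thus at most $C\jb{tk}\le Ce^{t\jb k}$.

Let $a_k(t)$ and $b_k(t)$ be the $k$-th terms of the sums defining $\tn{\mathcal D(g)(t)}_{0,\delta(t)}$ and $\tn{g(t)}_{0,\delta(t)}$. Then
\[
 a_k(t)\le Ce^{-(M-1)t\jb k}a_k(0)+C\int_0^te^{-(M-1)(t-t')\jb k}b_k(t')\,dt' .
\]
Since $M\jb k\int_0^\infty e^{-(M-1)t\jb k}dt\le2$, summing over $k$ gives the result.
\end{proof}

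\begin{lem}\label{lem:direct}
Let $v\in\V_{T_0}$. For some $T>0$, the solution of \eqref{eq:S} satisfies $\Phi\in L^\infty_T\A^0(\h_1)$ and $\nabla\Phi\in L^\infty_T\A^{3/4}(\h)$. Moreover \eqref{eq:force} holds and $m-1\in L^\infty_T\A^{3/4}$.
\end{lem}

\begin{proof}
By Lemmas \ref{lem:NF} and \ref{lem:duh}, the affine map $\Phi\mapsto\mathcal D(\mathcal N(v,\Phi))$ has Lipschitz constant at most $C/M$ on $\mathcal X$. For large $M$ it has a fixed point, which has the stated regularity because $\delta(t)\ge\delta_0/2$.

The function $\chi\Phi\in\mathcal C([0,T],L^2)$ solves \eqref{eq:S}. The potentials are bounded, so it is the unique solution; in particular it is antisymmetric. The function $e^{-it\Delta_X/2}\Phi$ and all its $x$-derivatives are Lipschitz in time with values in $\h$. After this unitary conjugation, all operators on $\h$ in \eqref{eq:Phi} are bounded, which justifies the derivation of \eqref{eq:force}. Finally $m(0)=1$ and $\partial_tm=-\Div J\in L^\infty_T\A^{3/4}$.
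\end{proof}

\section{The weighted elliptic problem}\label{sec:ell}

This section uses only the condition on $\zeta$ in Assumption \ref{a:in}. We use the interior Schauder and $W^{2,p}$ estimates \cite{GT} on unit balls, where they hold with uniform constants.

\subsection{Decay of the gradient}

\begin{lem}\label{lem:decay}
Let $0<s<1$. If $u$ is smooth, $|u|\le1$, and $f=Lu$ satisfies $|f|+|\nabla f|\le\jb x^{-s-1/2}$, then $|\nabla u|\le C_s\jb x^{-s}$.
\end{lem}

\begin{proof}
We may take $u$ real. Interior estimates show that $\nabla u$ is bounded. Suppose that $|\nabla u|\le C\jb x^{-s'}$ with $0\le s'<s$. We prove the same bound with exponent $\sigma=\min(s,s'+\frac14)$; at most four iterations then give the lemma.

The Schauder estimate, applied to $u-u(x_0)$ near each $x_0$, gives $|\nabla^2u|\le C\jb x^{-s'}$. Set $L_0=\Delta-2\kappa\partial_r$ and $g=L_0u$. Since $g=f-2(\zeta+\kappa x/r)\cdot\nabla u$,
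\[
 |g|+|\nabla g|\le Cr^{-\sigma-1/2}\qquad\text{for }r\ge r_0:=\max(1,1/\kappa).
\]

\emph{Tangential derivatives.} Let $\nu$ be a unit vector, $\eta=x\cdot\nu$ and $z=\eta/\sqrt r$. On $\mathcal O=\{\eta>0,\ r>r_0\}$ consider
\[
 \tilde u(x)=u(x)-u(x-2\eta\nu),\qquad b=K\eta r^{-\sigma}+r^{1/2-\sigma}(1-e^{-z}).
\]
The operator $L_0$ commutes with the reflection, so $|L_0\tilde u|\le Cr^{-\sigma-1/2}$. For the first term of $b$,
\[
 -L_0(\eta r^{-\sigma})=\sigma(3-\sigma)\eta r^{-\sigma-2}+2\kappa(1-\sigma)\eta r^{-\sigma-1}\ge2\kappa(1-\sigma)\,z\,r^{-\sigma-1/2}.
\]
For the second, we use $\partial_rz=z/(2r)$, $\Delta z=-5z/(4r^2)$, $|\nabla z|^2\ge1/(4r)$ and $1-e^{-z}\le z$. They give
\[
 -L_0\bigl(r^{1/2-\sigma}(1-e^{-z})\bigr)\ge\bigl(\tfrac14e^{-z}-Cz\bigr)r^{-\sigma-1/2}.
\]
For large $K$ we obtain
\[
 -L_0b\ge(\tfrac14e^{-z}+z)\,r^{-\sigma-1/2}\ge\tfrac14r^{-\sigma-1/2}.
\]
On $\partial\mathcal O$ we have $|\tilde u|\le Cb$, because $|\tilde u|\le C\eta$. Also $L_0r\le0$ on $\mathcal O$, and $\tilde u$ is bounded. The maximum principle therefore gives $|\tilde u|\le Cb+\varepsilon r$ for every $\varepsilon>0$. Hence $|\tilde u|\le C\eta r^{-\sigma}$. Letting $\eta\to0$, we find $|\nu\cdot\nabla u(x)|\le Cr^{-\sigma}$ whenever $\nu\perp x$.

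\emph{Radial derivative.} Let $\Omega=x\times\nabla$. We have just shown that $|\Omega u|\le Cr^{1-\sigma}$. Moreover $L_0\Omega u=\Omega g=O(r^{1-\sigma})$. The interior gradient estimate gives $|\nabla\Omega u|\le Cr^{1-\sigma}$ for $r\ge r_0+1$, and so $r^{-2}|\Omega\cdot\Omega u|\le Cr^{-\sigma}$. Therefore
\[
 \partial_r\bigl(r^2e^{-2\kappa r}\partial_ru\bigr)=r^2e^{-2\kappa r}\bigl(g-r^{-2}\Omega\cdot\Omega u\bigr)=O(r^{2-\sigma}e^{-2\kappa r}).
\]
As $\partial_ru$ is bounded, integrating from infinity yields $|\partial_ru|\le Cr^{-\sigma}$.
\end{proof}

\subsection{Inversion in analytic spaces}

\begin{lem}\label{lem:inv}
Let $f$ be real, with $\|f\|_{5/4,-1,\delta}<\infty$ and $\int f\chi^2=0$. There is a unique $u=:L^{-1}f\in H^1(\chi^2dx)$ such that $Lu=f$ and $\int u\chi^2=0$. It satisfies
\[
 [u]_\delta\le C\|f\|_{5/4,-1,\delta},
\]
uniformly in $\delta\in[\delta_0/4,\delta_0]$. In particular $[L^{-1}\Div F]_\delta\le C\|F\|_{5/4,0,\delta}$.
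\end{lem}

\begin{proof}
Normalize $\|f\|_{5/4,-1,\delta}=1$. Since $\delta\ge\delta_0/4$, we have $|f|+|\nabla f|\le C\jb x^{-5/4}$.

\emph{Existence.} Outside a large ball $B$, $-L\jb x\ge\kappa$. Multiplying by $g^2\chi^2$ and integrating by parts gives
\[
 \kappa\int g^2\chi^2\le C\int_Bg^2\chi^2+2\int|g||\nabla g|\chi^2 .
\]
Together with the Poincar\'e inequality on $B$, this proves the Poincar\'e inequality for $\chi^2dx$. The Lax--Milgram lemma gives a unique solution $u$, whose norm in $H^1(\chi^2dx)$ is at most $C$. It is smooth and locally bounded by interior estimates.

\emph{Pointwise bounds.} The function $h=2-r^{-1/4}$ satisfies $Lh\le-\frac\kappa4r^{-5/4}$ outside $B$, after enlarging $B$. For large $C$, we thus have $L(\pm u-Ch)\ge0$ outside $B$ and $\pm u<Ch$ on $\partial B$. Testing against $(\pm u-Ch)_+\chi^2$ outside $B$ shows that $|u|\le2C$ there. By Lemma \ref{lem:decay}, $p=\nabla u$ satisfies $\|p\|_{L^\infty_{3/4}}\le C$.

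\emph{Analyticity.} Let $\vartheta\in\mathcal C_c^\infty$ equal $1$ near $0$, let $\Lambda\ge1$, and set $\mathcal T=(1-\vartheta(D/\Lambda))\nabla\Delta^{-1}$. Then
\begin{equation}\label{eq:p}
 p+2\mathcal T(\zeta\cdot p)=\vartheta(D/\Lambda)p+\mathcal Tf .
\end{equation}
The kernel of $\mathcal T$ is $\Lambda^2K(\Lambda x)$, with $\jb xK\in L^1$. So $\mathcal T$ has norm at most $C/\Lambda$ on $L^\infty_{3/4}$, and also for $\|\cdot\|_{3/4,0,\delta}$, since it commutes with $\square_k$. Fix $\Lambda$ such that $p\mapsto2\mathcal T(\zeta\cdot p)$ has norm at most $\frac12$ in both spaces.

The right-hand side of \eqref{eq:p} is bounded for $\|\cdot\|_{3/4,0,\delta}$. Indeed, its first term has compact spectrum, and the symbol of $\mathcal T$ and its derivatives are $O(\jb k^{-1})$ on the $k$-th cube. The Neumann series for $p$ thus converges in both spaces, and $\|p\|_{3/4,0,\delta}\le C$. Finally $\|u\|_{0,0,\delta}\le C\|u\|_{L^\infty}+C\|p\|_{0,0,\delta}$.

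The last assertion follows from \eqref{eq:Div} and $\int\chi^2\Div F=0$.
\end{proof}

\section{The inverse problem}\label{sec:inverse}

\subsection{Necessity of the condition}

Let $v\in\V_{T_0}$, and let $\Phi$ be given by Lemma \ref{lem:direct}. Write $\bar v=v+q$ and set
\begin{equation}\label{eq:U}
 U=\bar v-\tfrac14Lm+L^{-1}\Div\bigl((m-1)\nabla\bar v+\mathcal F(\Phi)\bigr).
\end{equation}
We have $Lm\in L^\infty_T\A^{3/4}$ and $(m-1)\nabla\bar v\in L^\infty_T\A^{3/2}$. By Lemmas \ref{lem:NF} and \ref{lem:inv}, $U\in\V_T$. Equation \eqref{eq:force} reads $\partial_t^2m=LU$, which is \eqref{eq:target}. This proves the first part of Theorem \ref{th:main}.

\subsection{Construction of the potential}

Now let $U\in\V_{T_0}$ be given. In this subsection and the next, $m$ denotes the prescribed ratio
\[
 m(t)=1-t\Div J_\ini+\int_0^t(t-t')LU(t')\,dt' .
\]
With a suitable choice of $\delta_0$, we have $\|m(t)-1\|_{3/4,0,\delta_0}\le Ct$, and $[U]_{\delta_0}$ and $[Lm]_{\delta_0}$ are bounded.

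We read \eqref{eq:U} as an equation for $\bar v$. The operator $\bar v\mapsto L^{-1}\Div((m-1)\nabla\bar v)$ has norm at most $Ct$ for $[\cdot]_\delta$. For small $t$ and any $\Phi$ with $\tn{\Phi}_1<\infty$, there is thus a unique solution. It defines a real potential $v=\mathsf v(t,\Phi)$, with
\[
 [\mathsf v(t,0)]\le C,\qquad [\mathsf v(t,\Phi)-\mathsf v(t,\Phi')]\le C\|\mathcal F(\Phi)-\mathcal F(\Phi')\|_{5/4,0}.
\]
Let $\mathcal G(\Phi)=\mathcal N(\mathsf v(t,\Phi),\Phi)$, so that $\mathcal G(0)=0$. If $\tn{\Phi}_0,\tn{\Phi'}_0\le K$, Lemma \ref{lem:NF} gives
\[
 \tn{\mathcal G(\Phi)-\mathcal G(\Phi')}_0\le C_K\Bigl(\tn{\Phi-\Phi'}_1+\bigl(\tn{\Phi}_1+\tn{\Phi'}_1\bigr)\tn{\Phi-\Phi'}_0\Bigr).
\]
Each term contains only one norm of index $1$. Integrating in time and using Lemma \ref{lem:duh}, we get
\begin{equation}\label{eq:contr}
 \|\mathcal D(\mathcal G(\Phi))-\mathcal D(\mathcal G(\Phi'))\|_{\mathcal X}\le\frac{C_K'}{M}\|\Phi-\Phi'\|_{\mathcal X}
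 \qquad\text{if }\|\Phi\|_{\mathcal X},\|\Phi'\|_{\mathcal X}\le K .
\end{equation}
Take $K=2C_0\tn{\Phi_\ini}_{0,\delta_0}$, then $M\ge2C'_K$ and $T$ small. Since $\|\mathcal D(0)\|_{\mathcal X}\le K/2$, the map $\mathcal D\circ\mathcal G$ is a contraction of the ball of radius $K$.

Let $\Phi$ be its fixed point and $v=\mathsf v(t,\Phi)$. The bound on $\tn{\Phi(t)}_{0,\delta_0/2}$ implies one on $\tn{\Phi(t)}_{1,\delta_0/4}$, hence on $[v(t)]_{\delta_0/4}$. So $v\in\V_T$. As in Lemma \ref{lem:direct}, $\chi\Phi$ is the solution of \eqref{eq:S}, and $|\Phi|^2$ satisfies \eqref{eq:force}.

\subsection{Identification of the density}

Applying $L$ to \eqref{eq:U} shows that $m$ also satisfies \eqref{eq:force}, with the same $v$ and the same $\mathcal F(\Phi)$. Hence $n=|\Phi|^2-m$ solves
\[
 \partial_t^2n+\tfrac14L^2n=\nabla\bar v\cdot\nabla n+(L\bar v)\,n,\qquad n(0)=\partial_tn(0)=0 .
\]
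All $x$-derivatives of $n$, $\partial_tn$, $\partial_t^2n$ and $\bar v$ are bounded. In $L^2(\chi^2dx)$ the operator $L$ is symmetric, and $\|\nabla n\|^2\le\|n\|\|Ln\|$. Therefore
\[
 I=\|\partial_tn\|^2+\tfrac14\|Ln\|^2+\|n\|^2
\]
satisfies $I'\le CI$ and $I(0)=0$. Thus $n=0$, and $v$ produces the prescribed density.

\subsection{Uniqueness of the potential}

We first prove a local statement. Suppose that two potentials $v,v'\in\V_T$ produce the same density from a state satisfying Assumption \ref{a:in}. By Lemma \ref{lem:direct}, for a suitable $\delta_0$ and on a short interval, the corresponding solutions satisfy $\tn{\Phi}_{1,\delta_0},\tn{\Phi'}_{1,\delta_0}\le K/2$ for some $K$.

Formula \eqref{eq:U} gives two functions $U,U'$ with $L(U-U')=0$. Since $U-U'\in H^1(\chi^2dx)$, this difference is a bounded function of time alone. Adding it to $v'$ multiplies $\Phi'$ by a phase and does not change $\mathcal F(\Phi')$. We may thus assume $U=U'$.

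Then $\Phi$ and $\Phi'$ are fixed points of the same map $\mathcal D\circ\mathcal G$. On an interval of length at most $\delta_0/(2M)$, their norms in $\mathcal X$ are at most $K$, for every $M$. For large $M$, \eqref{eq:contr} gives $\Phi=\Phi'$, and hence $v=v'$, on such an interval.

Now let $v$ be the potential constructed above, with $T$ so small that $|m-1|\le\frac12$ on a strip. For every $t_0\in[0,T]$ we have
\[
 \sqrt{\rho(t_0)}=\chi\,m(t_0)^{1/2},\qquad \Psi(t_0)/\sqrt{\rho(t_0)}=m(t_0)^{-1/2}\Phi(t_0).
\]
So $\Psi(t_0)$ satisfies Assumption \ref{a:in}. If $v'\in\V_T$ gives the same density, let $[0,t_0]$ be the largest interval on which $\nabla v=\nabla v'$ almost everywhere. The two states at time $t_0$ agree up to a phase, and the local statement shows that $t_0=T$. Theorem \ref{th:main} is proved.

\subsection{Change of interaction}

If $e=0$, the first part of Corollary \ref{cor:KS} follows by applying part 1 of Theorem \ref{th:main} to the first system and part 2 to the second.

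In general, let $\ddot\xi=-e$ with $\xi(0)=\dot\xi(0)=0$, and write
\[
 \Psi(t,x_1,\dots,x_N)=\exp\Bigl(i\sum_j\dot\xi\cdot x_j-\frac{iN}2\int_0^t|\dot\xi|^2\Bigr)\tilde\Psi(t,x_1-\xi,\dots,x_N-\xi).
\]
Then $\Psi$ solves \eqref{eq:S} with potential $v+e\cdot x$ if and only if $\tilde\Psi$ solves it with potential $v(t,x+\xi(t))$. This translation preserves $\V_T$ and does not depend on $w$, so we are reduced to the case $e=0$.

\section{Assumptions on the initial data}\label{sec:data}

\subsection{Slater determinants}

The next lemma completes the proof of Corollary \ref{cor:KS}. It adapts Harriman's construction \cite{Ha}; see \cite{LL} for a version with smooth phases.

\begin{lem}
Let $\rho_\ini$ be the density of a state satisfying Assumption \ref{a:in}. There is a Slater determinant satisfying Assumption \ref{a:in}, with density $\rho_\ini$ and zero current.
\end{lem}

\begin{proof}
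We look for orbitals $\chi e^{i\theta_j}$, all with the same spin. They are orthonormal if and only if
\[
 G_{jk}(\theta):=\int e^{i(\theta_k-\theta_j)}\rho_\ini=0\qquad\text{for all }j<k .
\]
The map $G$ is $\mathcal C^1$ on $L^2(\rho_\ini dx,\R^N)$. Let $\sigma(x)$ be the distribution function of the first coordinate under $\rho_\ini$, evaluated at the first coordinate of $x$. It is uniformly distributed on $(0,1)$, so $\theta_j^0=2^{j+1}\pi\sigma$ is a zero of $G$.

For fixed $j$, the numbers $|2^l-2^j|$, $l\ne j$, are distinct. Varying $\theta_j$ by $\cos(\theta^0_k-\theta^0_j)$ or $\sin(\theta^0_k-\theta^0_j)$ therefore changes only $G_{jk}$ to first order, in two independent real directions. Thus $dG(\theta^0)$ is onto.

Finite combinations of Hermite functions are dense in $L^2(\rho_\ini dx)$. So $dG(\theta^0)$ is bijective on a finite-dimensional space $\mathcal H$ of such combinations. By the implicit function theorem, $G$ has a zero in $\theta+\mathcal H$ for every $\theta$ near $\theta^0$. Choosing for $\theta$ a combination of Hermite functions, we obtain a zero whose components lie in every $\A^s$.

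Subtracting $N^{-1}\sum_k\theta_k$ from each phase preserves orthonormality and makes the current vanish. Expanding the determinant along $x$ gives $\Phi_\ini=\sum_je^{i\theta_j(x)}\phi_j$ with fixed $\phi_j\in\h_1$. Assumption \ref{a:in} follows.
\end{proof}

\subsection{Bound states}\label{sec:bs}

We use two classical facts.
\begin{itemize}
\item The essential spectrum of $H_n$ starts at $E_{n-1}$ (with $E_0=0$), and eigenfunctions with lower energy decay exponentially \cite[Ch.~XIII]{RS}. So do their derivatives, by elliptic regularity.
\item If $\Delta\psi=Q\psi$ on a Euclidean space, with $Q$ bounded and holomorphic on a strip, then at every point $Y$
\begin{equation}\label{eq:MN}
 |\partial^\alpha\psi(Y)|\le C^{|\alpha|+1}\alpha!\,\|\psi\|_{L^2(B(Y,1))},
\end{equation}
where $C$ depends only on the dimension, the strip and the bound on $Q$ \cite{MN}.
\end{itemize}

In the rest of the paper, $\zeta$, $q$ and $L$ are built from $\chi_*$, and $\Phi=\Psi_\ini/\chi_*$. Let $A=H_{N-1}-E_{N-1}$, acting on $\h$, and let $P$ be the projection onto its kernel. Then $P$ has finite rank, $\jb X^2P$ is bounded, and $A\ge\gamma P^\perp$ for some $\gamma>0$.

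A direct computation gives $q+\frac{\kappa^2}2-\kappa(\beta+1)\jb x^{-1}\in\A^2$. By the choice of $\beta$, the eigenvalue equation becomes
\begin{equation}\label{eq:eig}
 \tfrac12L\Phi=(A+R)\Phi,\qquad R(x)=\lambda\sum_{j\ge2}\bigl(w_0(x-x_j)-\jb x^{-1}\bigr)+R_0(x),
\end{equation}
with $R_0\in\A^2$ scalar. Separating the cases $|x_j|\le r/2$ and $|x_j|>r/2$, we see that $|R|+|\nabla R|\le C\jb X^2\jb x^{-2}$ pointwise. Since $w_0\ge0$, we also have $R\ge-C/r$. Hence
\begin{equation}\label{eq:AR}
 \|RP\|+\|\nabla R\,P\|\le C\jb x^{-2},\qquad A+R\ge\tfrac\gamma2P^\perp-Cr^{-2}\quad\text{for }r\ge r_0 ,
\end{equation}
where $r_0$ is a large radius, which we increase when needed.

As $\rho_\ini$ decays exponentially, $|\Phi|^2=o(e^{\mu r})$ for some $\mu\in(0,2\kappa)$. For $r\ge r_0$,
\begin{equation}\label{eq:barr}
 Le^{\mu r}\le-ce^{\mu r},\qquad Lr^{-1/2}\ge\tfrac\kappa2r^{-3/2}.
\end{equation}
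In each comparison on $\{r\ge r_0\}$ below, the behaviour at infinity is handled by adding $\varepsilon e^{\mu r}$ to the supersolution and letting $\varepsilon\to0$.

\emph{Step 1: upper bound.} By \eqref{eq:eig} and \eqref{eq:AR},
\[
 L|\Phi|^2\ge4(\Phi,(A+R)\Phi)\ge-Cr^{-2}|\Phi|^2 .
\]
The function $h=2-r^{-1/2}+\varepsilon e^{\mu r}$ satisfies $Lh<-Cr^{-2}h$. So $|\Phi|^2/h$ has no positive local maximum in $\{r>r_0\}$, and it tends to zero at infinity. Therefore $\Phi$ is bounded, that is, $\rho_\ini\le C\chi_*^2$.

\emph{Step 2: excited states of the ion.} The function $g=|P^\perp\Phi|^2$ satisfies
\[
 \tfrac14Lg\ge\Re(P^\perp\Phi,(A+R)\Phi)\ge\tfrac\gamma2g-Cr^{-2}\sqrt g .
\]
Thus $Lg\ge\gamma g-Cr^{-4}$. Comparison with a multiple of $r^{-4}$ gives $|P^\perp\Phi|\le C\jb x^{-2}$.

\emph{Step 3: first moment.} Let $\omega=\min(\jb X,n)$ and $g=|\omega\Phi|^2$. We have $|\nabla_X\omega|\le1$ and $|P\omega\Phi|\le C|\Phi|$. Integrating by parts in $X$,
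\[
 \tfrac14Lg\ge\Re(\omega^2\Phi,(A+R)\Phi)\ge(\omega\Phi,(A+R)\omega\Phi)-\tfrac12|\Phi|^2\ge\tfrac\gamma4g-C .
\]
The function $g$ is bounded, and it is bounded on $\{r\le r_0\}$ uniformly in $n$. By comparison with a constant, it is bounded uniformly in $n$ everywhere. So $\jb X\Phi$ is bounded in $\h$.

\emph{Step 4: analyticity.} We apply \eqref{eq:MN} to $\Psi_\ini$ in $\R^{3N}$, square it, and integrate in $X$ with the weight $\jb X^2$. By Step 3,
\[
 \|\partial_x^\alpha\Psi_\ini(x)\|_{\h_1}\le C^{|\alpha|+1}\alpha!\,\chi_*(x).
\]
Since $|\chi_*(x+iy)|$ is comparable to $\chi_*(x)$ on a strip, $\Phi\in\A^0(\h_1)$.

\emph{Step 5: decay of the gradient.} By \eqref{eq:eig}, \eqref{eq:AR} and Step 4, $LP\Phi=2PR\Phi$ and its gradient are $O(\jb x^{-2})$. Lemma \ref{lem:decay}, applied to the finitely many components of $P\Phi$, gives $|\nabla P\Phi|\le C\jb x^{-7/8}$. Interpolating between Step 2 and the bound on $\nabla^2\Phi$ gives $|\nabla P^\perp\Phi|\le C\jb x^{-1}$.

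Thus $\|\square_k\nabla\Phi\|_{L^\infty_{7/8}}\le C$, while $\|\square_k\nabla\Phi\|_{L^\infty_0}\le Ce^{-c|k|}$ by Step 4. It follows that $\|\square_k\nabla\Phi\|_{L^\infty_{3/4}}\le Ce^{-c|k|/7}$. Hence $\nabla\Phi\in\A^{3/4}(\h)$.

\emph{Conclusion.} The function $m_*=|\Phi|^2$ lies in $\A^0$, with gradient in $\A^{3/4}$. Under \eqref{eq:lower}, its real part is bounded below on a thin strip. Then $\chi=\chi_*m_*^{1/2}$ and $\Phi_\ini=m_*^{-1/2}\Phi$ satisfy Assumption \ref{a:in}.

\subsection{Lower bound on the density}

\subsubsection{Two electrons}

A trial function spread on a large scale shows that $E_1<0$, because $Z>0$. Let $\phi>0$ be the normalized ground state of $-\frac12\Delta+v_0$. The product of $\phi$ with such a trial function shows that the spinless two-body operator has spectrum below $E_1$, because $Z>\lambda$. Its ground state $\psi(x,x')$ is positive and symmetric, and the ground state of $H_2$ is $\psi$ times the spin singlet.

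By the Harnack inequality and interior estimates, $h=\ln\psi(x,x')-\ln\phi(x')$ has bounded derivatives of every positive order. It solves
\[
 \Delta h+|\nabla h|^2+\phi^{-2}\divg_{x'}(\phi^2\nabla_{x'}h)+|\nabla_{x'}h|^2=\kappa^2+2v_0(x)+2\lambda w_0(x-x').
\]
Set $\bar h(x)=\int h\,\phi^2dx'$. Integrating against $\phi^2$ and using the Cauchy--Schwarz inequality, we get
\[
 \Delta\bar h+|\nabla\bar h|^2\le\kappa^2+2v_0+2\lambda\,w_0*\phi^2 .
\]
Since $w_0*\phi^2=\jb x^{-1}+O(\jb x^{-2})$, the positive function $g=e^{\bar h}/\chi_*$ satisfies $Lg\le Cr^{-2}g$. By \eqref{eq:barr}, $1+r^{-1/2}$ satisfies the reverse inequality for $r\ge r_0$. Comparison gives $g\ge c>0$. Finally, Jensen's inequality gives
\[
 e^{\bar h(x)}\le\int\psi(x,x')\phi(x')\,dx'\le\sqrt{\rho_\ini(x)} .
\]
This proves case (a).

\subsubsection{Closed shells}

For $\lambda=0$, the ground state of $H_N$ is simple and fills all levels up to $\epsilon=-\kappa^2/2$. The lowest orbital is positive. The density of the last shell is the square of a decaying solution of the radial equation, and such a solution is asymptotic to a nonzero multiple of $r^{Z/\kappa-1}e^{-\kappa r}$. Hence $m_*\ge c_0>0$ on $\R^3$ when $\lambda=0$.

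Still for $\lambda=0$, the ground states of $H_{N-1}$ have one hole in the last shell. They form an irreducible representation of $SO(3)\times SU(2)$. The interaction is bounded and commutes with this group, so this level stays isolated and does not split for small $\lambda$.

It follows that, for small $\lambda$, the ground state of $H_N$ is a bound state. The quantities $\kappa$ and $\gamma$ stay away from zero, the rank of $P$ is constant, and the exponential decay estimates are uniform. So all constants in Section \ref{sec:bs} are uniform in $\lambda$. By perturbation theory and elliptic regularity, $m_*$ converges locally uniformly as $\lambda\to0$.

By Steps 2, 4 and 5,
\[
 Lm_*=2|\nabla\Phi|^2+2\Re(P\Phi,LP\Phi)+2\Re(P^\perp\Phi,L\Phi)\le Cr^{-3/2}.
\]
By \eqref{eq:barr}, $m_*-C_1r^{-1/2}$ is then a bounded supersolution of $L$ on $\{r\ge r_0\}$, with $C_1$ independent of $\lambda$. For every $r_1\ge r_0$ we obtain
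\[
 \inf_{r\ge r_1}m_*\ge\min_{r=r_1}m_*-C_1r_1^{-1/2}.
\]
Fix $r_1$ with $C_1r_1^{-1/2}\le c_0/4$. For small $\lambda$, we have $m_*\ge c_0/2$ on $\{r\le r_1\}$, and therefore $m_*\ge c_0/4$ everywhere. This proves case (b) and completes the proof of Theorem \ref{th:bound}.

\end{document}
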